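\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Layered inclusions from a single passive measurement]{Determining layered spherical inclusions and an arbitrary source from a single passive boundary measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We recover the speed and the initial state of the wave equation in $\R^3$ from the boundary trace of one solution. The medium is homogeneous outside finitely many separated balls, whose number, centers and radii are unknown. In each ball the speed is a measurable radial function, bounded above and below. Its contrast has one sign in some thin outer layer, where it may vanish to infinite order. We prove that the measurement determines the balls, all the radial profiles and any nonzero source. The balls are determined even if the speed beneath the outer layers is arbitrary. For any number of homogeneous balls we also prove Lipschitz stability of the speed. The uniqueness proof uses large imaginary frequencies and a subharmonicity argument on complexified spheres.
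\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $u$ solve
\begin{equation}\label{wave}
\begin{cases}
c^{-2}\partial_t^2u-\Delta u=0&\text{in }\R_+\times\R^3,\\
u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=0&\text{in }\R^3.
\end{cases}
\end{equation}
By a \emph{speed} we mean a positive function $c$ with $c,c^{-1}\in L^\infty(\R^3)$ which equals a known constant outside $\overline\Omega$. After rescaling time, this constant is $1$. By a \emph{source} we mean a real function $f\in H^1(\R^3)$ supported in $\overline\Omega$. We study the following question.
\begin{center}
{\bf (IP)} \emph{Does $u|_{\R_+\times\partial\Omega}$ determine both $c$ and $f$?}
\end{center}
This is the acoustic step of photoacoustic and thermoacoustic tomography when the sound speed of the tissue is unknown. Its linearization is unstable in every Sobolev scale \cite{SU}, and the known uniqueness theorems require some structure.

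Finch and Hickmann \cite{FH} related {\bf (IP)} to transmission eigenvalues and treated non-trapping speeds that are radial about one given point. Liu and Uhlmann \cite{LU} introduced a low frequency method. With it, Knox and Moradifam \cite{KM} showed that two speeds with the same data satisfy
\begin{equation}\label{harm}
\int_\Omega(c_1^{-2}-c_2^{-2})\varphi\,dx=0\quad\text{for all harmonic }\varphi,
\end{equation}
provided that $\int c_1^{-2}f_1\,dx\ne0$. Kian and Uhlmann \cite{KU} allowed every nonzero source, under a monotonicity condition on the two speeds. Stability from data on a finite time interval is known when the two unknowns are coupled \cite{KT,MZ,M}, or when $c^{-2}f$ has a product structure \cite{CJLTZ}.

The closest work is that of Kian and Liu \cite{KL}. Their main theorem gives uniqueness when $c$ is \emph{constant} in each of finitely many disjoint balls of a \emph{common known radius}, assuming $c<\sqrt2$ and $\int c^{-2}f\,dx\neq0$. They also obtain stability for one ball of known radius. Their proofs rest on \eqref{harm}, which sees only the center and the total contrast of a radial inclusion. It cannot separate the radius from the speed, or detect internal layers.

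Here the radii are unknown, each constant is replaced by an unknown measurable function of the radial variable, and the two assumptions on $c$ and $f$ are removed. The profiles need not be continuous on any interval, and they may trap rays.

The main difficulty is that the spheres of two competing speeds may cross or be tangent. Then $c_1-c_2$ changes sign on the boundary of its support, and discreteness theorems for transmission eigenvalues such as \cite{Sy} do not apply. As in \cite{Sy}, we work at large imaginary frequencies. We continue the fields to the complexified spheres and measure their exponential growth there. At a point of maximal growth, a second sphere would force a subharmonic function to have a concave corner, which is impossible. Growth exponents of complexified eigenfunctions are a familiar tool \cite{Z}, and a related use of subharmonicity appears in \cite{DKSU}.

Section \ref{s2} states the results. Section \ref{s3} constructs the frequency domain solutions, and Section \ref{s4} studies them near one ball. The uniqueness theorems are proved in Sections \ref{s5} and \ref{s6}, and the stability theorem in Section \ref{s7}. Standard tools are collected in the Appendix.

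\section{Main results}\label{s2}

We write $n=c^{-2}$ and $q=n-1$, and fix $R_0$ with $\overline\Omega\subset B_{R_0}:=B(0,R_0)$. The solution of \eqref{wave} for the pair $(c_j,f_j)$ is denoted by $u_j$.

\begin{Def}\label{def}
A ball $B(x_0,r)\subset\Omega$ is \emph{coated} for the speed $c$ if, for some $r^-\in(0,r)$, the restriction of $q$ to the shell $r^-<|x-x_0|<r$ is a function $q(\varrho)$ of $\varrho=|x-x_0|$ such that
\begin{enumerate}
\item either $q\geq0$ a.e.\ or $q\leq0$ a.e.\ on $(r^-,r)$;
\item $\int_{r-\eps}^r|q(\varrho)|\,d\varrho>0$ for all small $\eps>0$.
\end{enumerate}
The speed is \emph{admissible} if $c=1$ outside a finite, possibly empty, family of coated balls with pairwise disjoint closures. These balls are its \emph{inclusions}.
\end{Def}

Condition (2) only says that $r$ is the true radius of the inclusion. The thickness of the shell and the sign of $q$ are unknown and may vary from ball to ball.

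\subsection{Uniqueness results}
We consider the condition
\begin{equation}\label{data}
u_1=u_2\quad\text{on }\R_+\times\partial\Omega.
\end{equation}

\begin{Thm}\label{t1}
Let $c_1,c_2$ be admissible speeds, each radial in every one of its inclusions about the center of that inclusion. Let $f_1\neq0$ and $f_2$ be sources. Then \eqref{data} implies $c_1=c_2$ and $f_1=f_2$.
\end{Thm}

In particular, separated homogeneous balls are determined together with all their radii and speeds. In \cite[Corollary 2.1]{KL}, either the radius or the speed of each ball has to be known. To locate the inclusions we need no information on their cores.

\begin{Thm}\label{t2}
Let $c_1,c_2$ be any admissible speeds, and let $f_1\ne0$ and $f_2$ be sources. Then \eqref{data} implies that $c_1$ and $c_2$ have the same inclusions.
\end{Thm}

When the radius is known, as in \cite{KL}, the balls may touch and the coating can be replaced by other conditions.

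\begin{Thm}\label{t3}
Fix $r>0$. For $j=1,2$, let the speed $c_j$ equal $1$ outside finitely many disjoint open balls of radius $r$ in $\Omega$, and be radial in each of them. Let $f_1\neq0$ and $f_2$ be sources. Assume one of the following:
\begin{enumerate}
\item[(a)] in each ball of $c_j$, the function $q_j$ has one sign and is not zero a.e.;
\item[(b)] $\int n_1f_1\,dx\neq0$, and $q_j$ has nonzero integral over each ball of $c_j$.
\end{enumerate}
Then \eqref{data} implies $c_1=c_2$ and $f_1=f_2$.
\end{Thm}

Each of the two cases contains \cite[Theorem 2.1]{KL}. We do not settle {\bf (IP)} for arbitrary speeds, and we do not recover non-radial cores, such as the off-center holes also treated in \cite{KL}. Nor do we know whether condition (1) of Definition \ref{def} can be dropped from Theorem \ref{t1}. It is used only for the lower bound in \eqref{sigma}.

\subsection{Stability results}
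For $m\in(0,1)$, let $\mathcal C_m$ be the set of speeds with
\[
n=1+\sum_{k=1}^Na_k\one_{B(x_k,r_k)},\qquad r_k\geq m,\quad |a_k|\geq m,\quad m\leq1+a_k\leq m^{-1},
\]
where $N\geq0$ is arbitrary and the balls lie in $\Omega$ at mutual distance at least $m$.

\begin{Thm}\label{t4}
Let $\Omega$ be of class $C^2$ with connected complement, and let $m\in(0,1)$ and $M\geq1$. There is $C=C(\Omega,m,M)$ such that
\begin{equation}\label{stab}
\|c_1-c_2\|_{L^1(\Omega)}\leq \frac{C}{\|f_1\|_{L^2}}\,\|u_1-u_2\|_{L^2(\R_+\times\partial\Omega)}
\end{equation}
for all $c_1,c_2\in\mathcal C_m$ and all sources $f_1,f_2$ with $0<\|f_1\|_{H^1}\leq M\|f_1\|_{L^2}$.
\end{Thm}

Nothing is assumed on $f_2$. The corresponding estimate in \cite[Theorem 2.4]{KL} concerns one ball of known radius, and its right-hand side involves Taylor coefficients at zero frequency of both Cauchy data. Our constant comes from a compactness argument of the kind used in \cite{B}, so it is not explicit. We claim no estimate for $f_1-f_2$.

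\section{Frequency representation}\label{s3}

For $p\in\C$, let $G_p$ be convolution with $e^{-p|x|}/(4\pi|x|)$. This is an entire family of bounded operators $L^2(B_{R_0})\to H^2(B_R)$ for every $R$. By the analytic Fredholm theorem in $L^2(B_{R_0})$,
\[
\cR(p)=G_p(I+p^2qG_p)^{-1}
\]
is meromorphic in $\C$ and holomorphic near $0$. It satisfies $(-\Delta+p^2n)\cR(p)h=h$.

The operator $L=-n^{-1}\Delta$, with domain $H^2(\R^3)$, is selfadjoint and nonnegative in $L^2(n\,dx)$. Thus $\cR$ has no pole in $\re p>0$, where $\cR(p)(nf)=(L+p^2)^{-1}f$. Since $u(t)=\cos(t\sqrt L)f$, its Laplace transform is $\hat u(p)=p\cR(p)(nf)$. We set
\[
U(p)=\cR(p)(nf)-\cR(-p)(nf).
\]
Away from its poles, $U(p)\in H^2_{\rm loc}(\R^3)$ solves the source-free equation
\begin{equation}\label{hom}
\Delta U=p^2nU\quad\text{in }\R^3.
\end{equation}
We shall often use unique continuation: a solution of \eqref{hom} that vanishes on a nonempty open set is zero.

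\begin{lem}\label{l1}
If $U(p)=0$ for all $p$, then $f=0$. If \eqref{data} holds, then $U_1(p)=U_2(p)$ outside $\overline\Omega$ whenever both are defined.
\end{lem}

\begin{proof}
Let $\mu$ be the spectral measure of $L$ associated with $f$. For $\re p>0$,
\[
\int nf\,\cR(p)(nf)\,dx=\int\frac{d\mu(\lambda)}{\lambda+p^2}.
\]
If $U\equiv0$, the left side is an even meromorphic function of $p$. The Stieltjes transform of $\mu$ is then meromorphic in $\C$, so $\mu$ is purely atomic. But $L$ has no positive eigenvalue, by Rellich's lemma and unique continuation, and $\ker L=0$. Hence $f=0$.

Under \eqref{data}, for $p>0$ the function $\hat u_1(p)-\hat u_2(p)$ belongs to $H^1_0(\R^3\setminus\overline\Omega)$ and is annihilated there by $-\Delta+p^2$. So it vanishes there, and the second claim follows by continuation in $p$.
\end{proof}

\begin{lem}\label{l2}
Let $f\neq0$. There are $C>0$ and a sequence of real numbers $p\to+\infty$, avoiding any prescribed countable set, along which
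\begin{equation}\label{doub}
0<\sup_{B_{4R_0}}|U(p)|\leq e^{Cp}\sup_{B_{R_0}}|U(p)|.
\end{equation}
\end{lem}

\begin{proof}
Put $g(p)=nf-p^2q\cR(p)(nf)$. Then $\cR(p)(nf)=G_pg(p)$ and $g(p)-g(-p)=-p^2qU(p)$. Therefore
\begin{equation}\label{F}
U(p)+p^2G_{-p}(qU(p))=F(p):=(G_p-G_{-p})g(p).
\end{equation}
For $\re p\geq1$ we have $\|(L+p^2)^{-1}\|\leq1$. So $F$ is holomorphic there, with
\[
\sup_{B_{4R_0}}|F(p)|\leq C|p|^2e^{5R_0\re p}.
\]
If $F$ vanished on $B_{R_0}$ for all $p$, then \eqref{F} would give $U(p)=0$ for small $p$, contrary to Lemma \ref{l1}. Choose $x_0\in B_{R_0}$ with $F(\cdot)(x_0)\not\equiv0$.

By the Phragm\'en--Lindel\"of principle, a nonzero bounded holomorphic function in $\re p\geq1$ cannot decay faster than every exponential on the real axis. Hence $|F(p)(x_0)|>e^{-Cp}$ for some $C$, along a real sequence $p\to+\infty$. This condition is open, so the sequence can avoid the poles and the prescribed set. Along it, \eqref{F} gives
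\[
\sup_{B_{R_0}}|U|\geq e^{-C'p},\qquad \sup_{B_{4R_0}}|U|\leq e^{C'p}\Big(1+\sup_{B_{R_0}}|U|\Big),
\]
and \eqref{doub} follows.
\end{proof}

\section{Complex growth near a coated ball}\label{s4}

In this section and the next, $p$ runs through a fixed real sequence tending to $+\infty$, and we omit it from the notation. The positive constants $C,\delta$ do not depend on $p$ or on the degree $\ell$. We fix $\kappa\in(0,1]$ with $\kappa^2\leq n\leq\kappa^{-2}$. A solution of $\Delta V=p^2V$ is called \emph{free}.

Let $B=B(0,r)$ be a coated ball, with its center taken as origin, and let $n=1$ for $r<|x|<r^+$. Let $U$ solve \eqref{hom} and satisfy
\begin{equation}\label{hyp}
|U|\leq1\ \text{ in }B,\qquad |U|\leq e^{Cp}\ \text{ in }B(0,r^+).
\end{equation}
Define the field scattered by $B$ and the field incident on $B$ by
\begin{equation}\label{sv}
s=-p^2G_p(\one_BqU),\qquad v=U-s.
\end{equation}
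Then $|s|\leq C$ in $\R^3$, and $v$ is free in $B(0,r^+)$. Let $v_\ell,s_\ell$ be the spherical harmonic components of degree $\ell$ of $v(r\,\cdot)$ and $s(r\,\cdot)$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb S^2)$. With the modified spherical Bessel functions $i_\ell,k_\ell$,
\begin{equation}\label{series}
v(\varrho\omega)=\sum_\ell\frac{i_\ell(p\varrho)}{i_\ell(pr)}v_\ell(\omega)\quad(\varrho<r^+),\qquad
s(\varrho\omega)=\sum_\ell\frac{k_\ell(p\varrho)}{k_\ell(pr)}s_\ell(\omega)\quad(\varrho\geq r).
\end{equation}
By \eqref{hyp} and \eqref{bes1},
\begin{equation}\label{tail}
\|v_\ell\|\leq e^{Cp-\delta\ell}.
\end{equation}

Let $q^\circ$ equal $q$ in the shell $r^-<|x|<r$ and $0$ elsewhere, and put $n^\circ=1+q^\circ$. If $V$ is free near $\overline B$, set
\[
\cS V=-p^2(-\Delta+p^2n^\circ)^{-1}(q^\circ V),
\]
the inverse being taken in $L^2(\R^3)$. By rotation invariance, on $\partial B$ the operator $\cS$ multiplies the component of degree $\ell$ by a number $\sigma_\ell$.

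\begin{lem}\label{l3}
For every $K>0$,
\begin{equation}\label{sigma}
\sup_\ell|\sigma_\ell|\leq C,\qquad \min_{\ell\leq Kp}|\sigma_\ell|\geq e^{-o(p)}.
\end{equation}
Moreover,
\begin{equation}\label{core}
\|s_\ell-\sigma_\ell v_\ell\|\leq Ce^{-\delta(p+\ell)}.
\end{equation}
\end{lem}

\begin{proof}
The upper bound follows from Lemma \ref{a1}(a),(b). Let $\varphi$ be the solution of
\begin{equation}\label{rad}
(\varrho^2\varphi')'=\big(\ell(\ell+1)+p^2n^\circ\varrho^2\big)\varphi
\end{equation}
that is regular at $0$, with $\varphi(r)=1$. Put $\varphi_0=i_\ell(p\varrho)/i_\ell(pr)$ and $\chi=k_\ell(p\varrho)/k_\ell(pr)$. Matching $(1+\sigma_\ell)\varphi$ with $\varphi_0+\sigma_\ell\chi$ at $r$ gives
\[
\sigma_\ell\,(\varphi'-\chi')(r)=(\varphi_0'-\varphi')(r)=-\frac{p^2}{r^2}\int_{r^-}^rq\,\varphi\varphi_0\,\varrho^2d\varrho.
\]
The functions $\varphi,\varphi_0$ are positive. By Sturm comparison with $i_\ell(p\varrho/\kappa)$ and \eqref{bes1}, their logarithmic derivatives lie in $[0,\ell/\varrho+p/\kappa]$. So for $\ell\leq Kp$ we have $\varphi\varphi_0\geq e^{-C_Kp(r-\varrho)}$ on $[r^-,r]$, and $0<(\varphi'-\chi')(r)\leq C_Kp$. Since $q$ has one sign in the shell, for every small $\eps>0$,
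\[
|\sigma_\ell|\geq C_K^{-1}e^{-C_Kp\eps}\int_{r-\eps}^r|q|\,d\varrho.
\]
The integral is positive, which proves \eqref{sigma}.

The difference $\tilde s=s-\cS v$ solves $(-\Delta+p^2n^\circ)\tilde s=-p^2\one_{B(0,r^-)}qU$. Lemma \ref{a1}(a),(b) gives $|\tilde s|\leq Ce^{-\delta p}$. Each radial coefficient $y$ of $\tilde s$ of degree $\ell$ solves \eqref{rad} for $\varrho>r^-$ and tends to zero at infinity. The maximum principle gives $|y(r)|\leq(r^-/r)^{\ell+1}|y(r^-)|$, and \eqref{core} follows.
\end{proof}

For a sequence $w$ of holomorphic functions on an open subset of $\C^3$, with $|w|\leq e^{Cp}$, define the growth exponent
\[
\Phi[w](z)=\lim_{\eps\to0}\,\limsup_{p\to\infty}\frac1p\log\sup_{|z'-z|<\eps}|w(z')|.
\]
It is upper semicontinuous, and $\Phi[w+w']\leq\max(\Phi[w],\Phi[w'])$. For every holomorphic curve $\zeta\mapsto z(\zeta)$ and small $\eps$,
\begin{equation}\label{mean}
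\Phi[w](z(0))\leq\frac1{2\pi}\int_0^{2\pi}\Phi[w](z(\eps e^{i\theta}))\,d\theta.
\end{equation}
Indeed, choose $z_p\to z(0)$ realizing the left side along a subsequence. Apply the sub-mean inequality to $\log|w(z(\zeta)+z_p-z(0))|$, and then Fatou's lemma.

For $z\in\C^3$ near $\partial B$, put $\rho_B(z)=(z\cdot z)^{1/2}$ with $\re\rho_B>0$. The complexified sphere is $\Sigma_B=\{z\in\C^3:z\cdot z=r^2\}$. Finally, for $t\geq0$ let
\[
\beta_t=\arsinh(t/r),\qquad A_B(t)=\limsup_{p\to\infty}\frac1p\log\sup_\ell\big(e^{\ell\beta_t}\|v_\ell\|\big).
\]
The function $\max(A_B,0)$ is nondecreasing and convex in $\beta_t$, and it is finite for small $t$ by \eqref{tail}. Hence it is continuous for small $t\geq0$.

\begin{lem}\label{l4}
For small $t_0>0$, the two series \eqref{series} extend to holomorphic functions $v$ and $s^e$, bounded by $e^{Cp}$, on $W=\{z\in\C^3:\dist(z,\partial B)<t_0\}$. Let $A\geq\max(A_B,0)$ be continuous and nondecreasing on $[0,t_0]$. For $z\in W$ and $a=\re\rho_B(z)$,
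\begin{align}
\Phi[v](z)&\leq A(|\im z|)-\tfrac12(r-a)&&\text{if }a\leq r,\label{in}\\
\Phi[s^e](z)&\leq A(|\im z|)-(a-r)&&\text{if }a\geq r.\label{out}
\end{align}
If $0<t<t_0/2$ and $A_B(t)=A(t)$, there is $z_*\in\Sigma_B\cap W$ with
\begin{equation}\label{att}
|\im z_*|\leq t,\qquad \Phi[v](z_*)\geq A(t),\qquad\Phi[s^e](z_*)\geq A(t).
\end{equation}
\end{lem}

Note that $s^e$ agrees with $s$ outside $B$, but in general not inside.

\begin{proof}
Write $\rho=\rho_B(z)=a+ih$, $\omega=z/\rho$, $|\im\omega|=\sinh\beta$ and $t=|\im z|$. Since $\omega\cdot\omega=1$, the vectors $\re\omega$ and $\im\omega$ are orthogonal and $|\re\omega|=\cosh\beta$. Thus $t^2=a^2\sinh^2\beta+h^2\cosh^2\beta$, and
\[
|\rho|e^\beta=\sqrt{t^2+a^2}+\sqrt{t^2-h^2}\leq a\,e^{\arsinh(t/a)}.
\]
By \eqref{bes2} and \eqref{sph1}, the terms of the two series at $z$ are bounded by $\sqrt{2\ell+1}\,X_\ell\|v_\ell\|$ and $\sqrt{2\ell+1}\,Z_\ell\|s_\ell\|$, where
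\[
X_\ell=\frac{i_\ell(pa)}{i_\ell(pr)}e^{\ell\arsinh(t/a)},\qquad Z_\ell=\frac{k_\ell(pa)}{k_\ell(pr)}e^{\ell\arsinh(t/a)}.
\]
Both equal $e^{\ell\beta_t}$ at $a=r$. For $t\leq a/2$ we have $-\frac1{2a}\leq\partial_a\arsinh(t/a)\leq0$. Use \eqref{bes1}, taking the average of its two lower bounds for $i_\ell'/i_\ell$. This gives
\[
\frac p2-\frac1{2a}\leq\partial_a\log X_\ell\leq p+\frac\ell a,\qquad
-p-\frac{2\ell+1}a\leq\partial_a\log Z_\ell\leq-p.
\]
Hence $X_\ell+Z_\ell\leq Ce^{\ell\beta_t+C(p+\ell)|a-r|}$. With \eqref{tail}--\eqref{core}, this proves convergence and the bound $e^{Cp}$ for small $t_0$. Also,
\[
X_\ell\leq Ce^{\ell\beta_t-p(r-a)/2}\quad(a\leq r),\qquad Z_\ell\leq e^{\ell\beta_t-p(a-r)}\quad(a\geq r).
\]
Fix $z$ with $a\leq r$, and $\eps>0$. These bounds show that, in a neighborhood of $z$ independent of $p$,
\[
|v|\leq C_\eps e^{\eps p-p(r-a)/2}\sup_\ell\big(e^{\ell(\beta_t+\eps)}\|v_\ell\|\big).
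\]
Letting $p\to\infty$ and then $\eps\to0$ proves \eqref{in}. The proof of \eqref{out} is the same, using $\|s_\ell\|\leq C\|v_\ell\|+Ce^{-\delta(p+\ell)}$ and $A\geq0$.

Now suppose $A_B(t)=A(t)$. Along a subsequence, choose degrees $l=l(p)$ with $e^{l\beta_t}\|v_l\|=e^{p(A(t)+o(1))}$. Since $A(t)\geq0$ and $t_0$ is small, \eqref{tail} forces $l=O(p)$. By \eqref{sph2}, there is a rotation $R=R(p)$ of angle $i\beta_t$ with
\[
\|v_l\circ R\|\geq e^{p(A(t)-o(1))}.
\]
Let $V$ be the free solution near $\overline B$ whose components on $\partial B$ are the $v_\ell\circ R$. Then $V(x)=v(Rx)$ near $\partial B$. By \eqref{sph1}, the continuity of $A$ and the maximum principle,
\begin{equation}\label{V}
\sup_{\overline B}|V|\leq e^{p(A(t)+o(1))}.
\end{equation}
On $\partial B$, the component of $\cS V$ of degree $l$ is $\sigma_lv_l\circ R$, and $s^e(Rx)=\cS V(x)+O(e^{-\delta p})$ by \eqref{core}. So \eqref{sigma} provides $x_p\in\partial B$ at which both $|\cS V(x_p)|$ and $|s^e(Rx_p)|$ are at least $e^{p(A(t)-o(1))}$. Lemma \ref{a1}(a) then gives $y_p\in\overline B$ with
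\[
e^{-\kappa p|x_p-y_p|/2}|V(y_p)|\geq e^{p(A(t)-o(1))}.
\]
By \eqref{V}, $|x_p-y_p|\to0$. Since $Rx_p\in\Sigma_B$ and $|\im Rx_p|\leq t$, any limit point $z_*$ of $Rx_p$ satisfies \eqref{att}.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s5}

By Lemmas \ref{l1} and \ref{l2}, it suffices to prove the following statement.

\begin{prop}\label{p1}
Let $c_1,c_2$ be admissible. Suppose that, along a sequence $p\to+\infty$, there are solutions $U_j$ of $\Delta U_j=p^2n_jU_j$ in $\R^3$ which agree outside $B_{R_0}$, and that $U_1$ satisfies \eqref{doub}. Then $c_1$ and $c_2$ have the same inclusions, and $U_1=U_2$ outside them.
\end{prop}

\begin{proof}
By the maximum principle $U_2$ also satisfies \eqref{doub}, so the two indices play the same role.

\emph{Step 1. Normalization.} Consider the closures of all the inclusions of the two speeds. No three distinct ones have a common point. By the nerve theorem their union has the homotopy type of a graph, and by Alexander duality its complement is connected. Hence $U_1=U_2$ on this complement, by analyticity.

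Let $\mathcal B$ be the set of balls that are inclusions of exactly one of the two speeds. Suppose that $\mathcal B\neq\emptyset$, and put $D=\bigcup_{B\in\mathcal B}\overline B$. The common inclusions lie at positive distance from $D$. So $U_1=U_2$ on $\partial D$ and at nearby points outside $D$. By the maximum principle and unique continuation, we may normalize so that
\[
\max_{\partial D}|U_1|=\max_D|U_1|=\max_D|U_2|=1.
\]

If $B\in\mathcal B$ is an inclusion of $c_j$, define $s_B,v_B$ by \eqref{sv}, with $q_j$ and $U_j$. Then $|s_B|\leq C$ in $\R^3$ and $|v_B|\leq C$ in $B$. Moreover $v_B$ is free in the connected open set obtained by removing from $B_{4R_0}$ the closures of the other inclusions of $c_j$. Put $M=\sup_{B_{4R_0}}|U_j|\geq1$. By \eqref{doub} and Lemma \ref{a1}(d),
\[
M\leq e^{Cp}\Big(C+\max_{\partial B_{R_0}}|v_B|\Big)\leq Ce^{Cp}M^{1-\theta}.
\]
Thus $M\leq e^{C'p}$, and Section \ref{s4} applies to every $B\in\mathcal B$.

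Set $A=\max_{B\in\mathcal B}A_B$. If $A(0)$ were negative, \eqref{tail}--\eqref{core} would show that $v_B+s_B\to0$ uniformly on $\partial B$ for every $B\in\mathcal B$. This contradicts the normalization. Hence $A\geq0$, and $A$ is continuous and nondecreasing near $0$. We use this one function $A$ in Lemma \ref{l4} for all the balls.

\emph{Step 2. Maximal growth occurs near $\partial D$.} A monotone function is differentiable almost everywhere, so we can choose $t_k\downarrow0$ at which $A$ is differentiable. After extraction, one ball $B$ satisfies $A_B(t_k)=A(t_k)$ for all $k$, and the points $z_k\in\Sigma_B$ given by \eqref{att} converge to some $y\in\partial B$. We may assume that $B$ is an inclusion of $c_1$. By upper semicontinuity,
\begin{equation}\label{y}
\Phi[v_B](y)\geq0,\qquad\Phi[s^e_B](y)\geq0.
\end{equation}
Suppose that $y$ is interior to $D$. Then $U_1=O(e^{-\delta p})$ in a real neighborhood of $y$, by Lemma \ref{a1}(b). The same holds for $s_B$ by Lemma \ref{a1}(a), and hence for $v_B$. Lemma \ref{a1}(c) gives $\Phi[v_B](y)<0$, contrary to \eqref{y}. So $y\in\partial D$.

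\emph{Step 3. A second sphere passes through $y$.} The function $w=\one_D(U_1-U_2)$ belongs to $H^2(\R^3)$ and solves $(-\Delta+p^2)w=-p^2\one_D(q_1U_1-q_2U_2)$. Therefore
\begin{equation}\label{w}
w=\sum_{B''\in\mathcal B}\pm s_{B''},
\end{equation}
with the sign $+$ for inclusions of $c_1$ and $-$ for those of $c_2$. Let $E$ be the part of this sum over the balls whose closures do not contain $y$. It is free and exponentially small near $y$. By Lemma \ref{a1}(c), $\Phi[E]\leq-\delta$ in a small complex ball $\mathcal N$ centered at $y$.

The real points of $\mathcal N$ outside $D$ form a nonempty open subset of $\R^3$, on which $w=0$. If no other closed ball contained $y$, we would get $s^e_B=-E$ in $\mathcal N$, contrary to \eqref{y}. So $y$ lies in exactly one other closed ball $\overline{B'}$, with $B'\in\mathcal B$. This ball is an inclusion of $c_2$, and $y\in\partial B'$ because $y\in\partial D$. Now \eqref{w} and \eqref{sv} give, by analytic continuation,
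\begin{equation}\label{two}
s^e_B=s^e_{B'}-E,\qquad v_B=v_{B'}+E\qquad\text{in }\mathcal N.
\end{equation}

\emph{Step 4. The concave corner.} Let $r'$ be the radius of $B'$, and put $\psi=r'-\rho_{B'}$, where $\rho_{B'}$ is taken about the center of $B'$. This function is holomorphic near $y$ and $\psi(y)=0$. Shrink $\mathcal N$ so that $|\psi|<\delta$ there. Then
\begin{equation}\label{corner}
\Phi[v_B](z)\leq A(|\im z|)-\tfrac12\big(\re\psi(z)\big)_+,\qquad z\in\Sigma_B\cap\mathcal N.
\end{equation}
Where $\re\psi\leq0$, this is \eqref{in} for $B$. Where $\re\psi>0$, it follows from \eqref{two} and \eqref{in} for $B'$.

Fix $k$ with $z_*:=z_k\in\mathcal N$, and put $t=t_k$. By \eqref{att} and \eqref{corner}, $\re\psi(z_*)\leq0$. By \eqref{att} and \eqref{two}, $\Phi[s^e_{B'}](z_*)\geq A(t)$, so \eqref{out} for $B'$ gives $\re\psi(z_*)\geq0$. Thus $\re\psi(z_*)=0$. For any holomorphic curve $z(\zeta)$ in $\Sigma_B$ with $z(0)=z_*$, and small $\eps$, the relations \eqref{mean}, \eqref{att} and \eqref{corner} yield
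\begin{equation}\label{contr}
\frac12\int_0^{2\pi}\big(\re\psi(z(\eps e^{i\theta}))\big)_+d\theta\leq\int_0^{2\pi}\Big(A\big(|\im z(\eps e^{i\theta})|\big)-A(t)\Big)d\theta.
\end{equation}

The two spheres are distinct and meet, so their centers $x_B,x_{B'}$ differ. With $d=x_{B'}-x_B$ and $r$ the radius of $B$, we have $\rho_{B'}^2=r^2+|d|^2-2d\cdot(z-x_B)$ on $\Sigma_B$. Hence the only critical points of $\psi|_{\Sigma_B}$ are the real points $x_B\pm rd/|d|$.

If $|\im z_*|<t$, choose a curve on which $\psi$ is not constant. The left side of \eqref{contr} is then positive. The right side is nonpositive for small $\eps$, since $A$ is nondecreasing.

If $|\im z_*|=t$, then $z_*$ is not real, and we can choose the curve with $(\psi\circ z)'(0)\neq0$. The left side of \eqref{contr} is then at least a positive multiple of $\eps$. The right side is $o(\eps)$, because $\zeta\mapsto A(|\im z(\zeta)|)$ is real differentiable at $0$ and its linear part has mean zero on circles.

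Both cases are impossible, so $\mathcal B=\emptyset$.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t3}}\label{s6}

Once the balls are known, we separate variables in each of them, as in \cite{FH}. Krein's theorem removes the need for any regularity.

\begin{lem}\label{l5}
Let $c_1,c_2$ be radial in $B=B(0,r)$. Suppose that, for uncountably many $p>0$, the equations $\Delta U_j=p^2n_jU_j$ have nonzero solutions in $H^2(B)$ with the same Cauchy data. Then $c_1=c_2$ in $B$.
\end{lem}

\begin{proof}
The common Dirichlet trace is nonzero. So there is one degree $\ell$ at which it has a nonzero component for uncountably many $p$. Let $\varphi_j$ solve \eqref{rad} with $n_j$ in place of $n^\circ$, and with $\varrho^{-\ell}\varphi_j\to1$ at $0$. Then
\[
\varphi_1'(r)/\varphi_1(r)=\varphi_2'(r)/\varphi_2(r)
\]
for these $p$. Since $\varphi_j$ is entire in $p$ and positive for $p>0$, the identity holds for all $p>0$. In the variable $\xi=\int_\varrho^r\tau^{-2\ell-2}d\tau\in[0,\infty)$, the bounded function $\eta_j=\varrho^{-\ell}\varphi_j$ solves
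\[
\partial_\xi^2\eta_j=p^2n_j\varrho^{4\ell+4}\eta_j.
\]
Theorem \ref{krein} gives $n_1=n_2$ in $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Theorem \ref{t2} the inclusions coincide. Their complement is connected, so Lemma \ref{l1} gives $U_1(p)=U_2(p)$ there. For all $p>0$ outside a discrete set, both functions are nonzero in every inclusion, by Lemma \ref{l1} and unique continuation. Lemma \ref{l5} gives $c_1=c_2$.

Now $U_1-U_2$ is the function $U$ associated with the source $f_1-f_2$. It vanishes outside $\overline\Omega$, hence everywhere. Lemma \ref{l1} gives $f_1=f_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We locate the centers at low frequency as in \cite{KL}, using the first nonzero Taylor coefficient as in \cite{KU}. Let $d$ be the smaller of the orders of vanishing of $U_1$ and $U_2$ at $p=0$. By \eqref{hom}, their coefficients of order $d$ are harmonic in $\R^3$. They agree outside $\overline\Omega$, so both equal one harmonic function $P\neq0$. In case (b), \eqref{F} shows that $P$ is the constant $-\frac1{2\pi}\int n_1f_1\,dx$.

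Since $U_1-U_2$ has compact support, it equals $-p^2G_p(q_1U_1-q_2U_2)$ for small $p>0$. Dividing by $p^{d+2}$ and letting $p\to0$, we find
\[
G_0(q_1P)=G_0(q_2P)\quad\text{outside }\overline\Omega.
\]
For a ball $B=B(x_0,r)$ of $c_j$, expand $P(x_0+\varrho\omega)=\sum_\ell\varrho^\ell P_\ell(\omega)$. For $\varrho>r$,
\[
G_0(\one_Bq_jP)(x_0+\varrho\omega)=\sum_\ell\frac{P_\ell(\omega)}{(2\ell+1)\varrho^{\ell+1}}\int_0^rq_j(\tau)\tau^{2\ell+2}d\tau.
\]
This series converges for all $\varrho>0$, because $P$ is harmonic in all of $\R^3$. It is nonzero under either (a) or (b), so its singularity at $x_0$ is not removable. Thus the two speeds have the same centers, and hence the same balls.

No three of the closed balls meet, so their complement is connected, as in Section \ref{s5}. We conclude as in the proof of Theorem \ref{t1}.
\end{proof}

\section{Stability estimates}\label{s7}

\begin{proof}[Proof of Theorem \ref{t4}]
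By homogeneity we take $\|f_1\|_{L^2}=1$. We may assume that $\eps=\|u_1-u_2\|_{L^2(\R_+\times\partial\Omega)}$ is finite.

\emph{Step 1. An integral estimate.} Choose $\tau_0>0$ so that $\|p^2qG_p\|\leq\frac12$ on $L^2(B_{R_0})$ for $|p|\leq3\tau_0$ and all speeds in $\mathcal C_m$. Put $J=[\tau_0,2\tau_0]$ and
\[
H(\tau)=\cR_1(i\tau)(n_1f_1)-\cR_2(i\tau)(n_2f_2),\qquad |\tau|\in J.
\]
Apply Plancherel's theorem to $e^{-\sigma t}(u_1-u_2)$ and let $\sigma\downarrow0$. This gives
\[
\int_{|\tau|\in J}\|H(\tau)\|_{L^2(\partial\Omega)}^2d\tau\leq C\eps^2.
\]
Outside $\overline\Omega$, either $H(\tau)$ or its conjugate is a radiating solution of the Helmholtz equation. The exterior Dirichlet problem is well posed for $L^2$ data \cite[Chapter 3]{CK}. Hence $\|H(\tau)\|_{C^1}\leq C\|H(\tau)\|_{L^2(\partial\Omega)}$ in a neighborhood of $\partial B_{R_0}$, uniformly for $|\tau|\in J$.

For $h\in C_c^\infty(\R^3\setminus\overline{B_{R_0}})$, set $\Psi(p)=G_ph-p^2\cR_2(p)(q_2G_ph)$. This meromorphic function solves $(-\Delta+p^2n_2)\Psi=h$, and it lies in $H^2(\R^3)$ when $\re p>0$. We have
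\[
(-\Delta+p^2n_2)(U_1-U_2)=p^2(n_2-n_1)U_1,\qquad (U_1-U_2)(i\tau)=H(\tau)-H(-\tau).
\]
Green's formula in $B_{R_0}$ therefore gives
\begin{equation}\label{int}
\int_J\Big|\int(n_1-n_2)U_1(i\tau)\Psi(i\tau)\,dx\Big|^2d\tau\leq C_h\eps^2,
\end{equation}
with $C_h$ uniform over $\mathcal C_m$.

\emph{Step 2. Compactness.} If \eqref{stab} fails, there are pairs $(c_j^\nu,f_j^\nu)$ with $c_1^\nu\neq c_2^\nu$ and $\eps_\nu=o(\|c_1^\nu-c_2^\nu\|_{L^1})$. The number of balls is bounded in $\mathcal C_m$. After extraction, the parameters $\theta_j^\nu=(a_k,r_k,x_k)_k$ of $c_j^\nu$ converge to those of some $c_j\in\mathcal C_m$. We may also assume that $f_1^\nu\to f_1$ in $L^2$, where $f_1$ is a source of norm $1$.

As $G_p$ maps $L^2(B_{R_0})$ boundedly into $C(\overline{B_{R_0}})$, we have $q_j^\nu G_p\to q_jG_p$ in operator norm. So $U_1^\nu(i\tau)\to U_1(i\tau)$ and $\Psi^\nu(i\tau)\to\Psi(i\tau)$ uniformly on $J\times\overline{B_{R_0}}$. By \eqref{int} and meromorphic continuation,
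\[
\int(n_1-n_2)U_1(p)\Psi(p)\,dx=0
\]
for every $h$ and every $p$ that is not a pole. For such $p>0$, the function
\[
V=U_1+p^2\cR_2(p)\big((n_1-n_2)U_1\big)
\]
solves $\Delta V=p^2n_2V$. By symmetry of the resolvent, the last identity says that $V=U_1$ outside $B_{R_0}$. Lemma \ref{l2}, Proposition \ref{p1} and Lemma \ref{l5}, applied to $U_1$ and $V$, give $n_1=n_2=:n$.

\emph{Step 3. Linearization.} Relabel the balls so that $\theta_1^\nu$ and $\theta_2^\nu$ have the same limit $(a_k,r_k,x_k)_k$. Put $Q_k=B(x_k,r_k)$ and $d_\nu=|\theta_1^\nu-\theta_2^\nu|>0$. Since $\|n_1^\nu-n_2^\nu\|_{L^1}\leq Cd_\nu$, we have $\eps_\nu=o(d_\nu)$.

After extraction, $(\theta_1^\nu-\theta_2^\nu)/d_\nu$ tends to a unit vector $(\dot a_k,\dot r_k,\dot x_k)_k$. Then $(n_1^\nu-n_2^\nu)/d_\nu$ converges weakly, in the sense of measures, to
\[
\mu=\sum_k\big(\dot a_k\one_{Q_k}dx+a_k\gamma_k\,dS_{\partial Q_k}\big),\qquad\gamma_k(x)=\dot r_k+\dot x_k\cdot\frac{x-x_k}{r_k}.
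\]
Divide \eqref{int} by $d_\nu^2$, pass to the limit and continue in $p$. We obtain $\int U_1(p)\Psi(p)\,d\mu=0$ for every $h$ and every $p$ that is not a pole.

Fix such a $p$ with $\arg p=\pi/4$ and $U:=U_1(p)\neq0$. Let $Z\in H^1(\R^3)$ solve $(-\Delta+p^2n)Z=U\mu$. Then $\int Zh\,dx=0$ for all $h$. So $Z$ vanishes outside $B_{R_0}$, and hence outside the balls $Q_k$. Test the equation of $Z$ against a function $\phi\in H^1(\R^3)$, supported near $\overline{Q_k}$, which solves \eqref{hom} in $Q_k$ and equals $\overline U$ on $\partial Q_k$. Since $Z|_{Q_k}\in H_0^1(Q_k)$, we get
\begin{equation}\label{lin}
\dot a_k\int_{Q_k}U\phi\,dx+a_k\int_{\partial Q_k}\gamma_k|U|^2dS=0.
\end{equation}
Let $(e_l)$ be a real orthonormal basis of Dirichlet eigenfunctions of $-\Delta$ in $Q_k$, with eigenvalues $\lambda_l>0$ and normal derivatives $\partial_\varrho e_l$. By Green's formula,
\[
\int_{Q_k}U\phi\,dx=\sum_l\frac{\big|\int_{\partial Q_k}U\,\partial_\varrho e_l\,dS\big|^2}{\big(\lambda_l+(1+a_k)p^2\big)^2}.
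\]
As $p^2\in i\R_+$, every nonzero term has negative imaginary part. Some term is nonzero, since $U\not\equiv0$ in $Q_k$. The imaginary part of \eqref{lin} therefore gives $\dot a_k=0$.

It follows that $Z=0$ in every $Q_k$ as well, so $\gamma_kU=0$ on $\partial Q_k$. If $(\dot r_k,\dot x_k)\neq0$, then $\gamma_k\neq0$ almost everywhere on $\partial Q_k$. Then $U$ vanishes on $\partial Q_k$, hence in $Q_k$, which is impossible. Thus the unit vector $(\dot a_k,\dot r_k,\dot x_k)_k$ is zero, a contradiction.
\end{proof}

\section{Appendix}

\subsection{Elliptic estimates}

\begin{lem}\label{a1}
Let $p\geq1$ and $\kappa^2\leq n\leq\kappa^{-2}$. The following hold with constants independent of $p$.
\begin{enumerate}
\item[(a)] If $w\in H^2(\R^3)$ solves $(-\Delta+p^2n)w=p^2h$, with $h$ bounded and compactly supported, then $|w(x)|\leq C\sup_ye^{-\kappa p|x-y|/2}|h(y)|$.
\item[(b)] If $\Delta V=p^2nV$ near a compact set $D$, then for $x\in D$,
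\[
|V(x)|\leq\min\big(1,Ce^{-\kappa p\dist(x,\partial D)/2}\big)\max_{\partial D}|V|.
\]
\item[(c)] A free solution $V$ in $B(y,d)$ extends holomorphically to the complex ball $|z-y|<d/C$, where it is bounded by $C\sup_{B(y,d)}|V|$.
\item[(d)] Let $O$ be a connected open set containing a ball $B$ and a compact set $K$. There is $\theta\in(0,1)$ such that $\sup_K|V|\leq C(\sup_B|V|)^\theta(\sup_O|V|)^{1-\theta}$ for all bounded free solutions $V$ in $O$.
\end{enumerate}
\end{lem}

\begin{proof}
The maximum principle gives $|w|\leq p^2G_{\kappa p}|h|$, which implies (a). For (b), use the maximum principle in $D$, and compare with $i_0(\kappa p|\cdot-x|)$ in the ball of center $x$ and radius $\dist(x,\partial D)$. If $V$ is free, then $e^{ipx_4}V(x)$ is harmonic in four variables and has the same modulus as $V$. So (c) and (d) follow from the usual derivative estimates and the three-ball inequality for harmonic functions.
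\end{proof}

\subsection{Bessel functions and spherical harmonics}
Recall that
\[
i_\ell(\zeta)=\frac{\zeta^\ell}{2^{\ell+1}\ell!}\int_{-1}^1e^{\zeta t}(1-t^2)^\ell dt,\qquad k_\ell(\zeta)=e^{-\zeta}\sum_{j=0}^\ell c_{\ell j}\zeta^{-j-1},\quad c_{\ell j}>0.
\]
For $x>0$ we have
\begin{equation}\label{bes1}
\max\Big(\frac\ell x,\,1-\frac1x\Big)\leq\frac{i_\ell'(x)}{i_\ell(x)}\leq1+\frac\ell x,\qquad 1\leq-\frac{k_\ell'(x)}{k_\ell(x)}\leq1+\frac{\ell+1}x.
\end{equation}
All these bounds can be read off the two formulas, except the lower bound $1-1/x$. That one follows from Sturm comparison with $i_0(x)=x^{-1}\sinh x$. The formulas also show that, for $\re\zeta>0$,
\begin{equation}\label{bes2}
|i_\ell(\zeta)|\leq\Big(\frac{|\zeta|}{\re\zeta}\Big)^\ell i_\ell(\re\zeta),\qquad|k_\ell(\zeta)|\leq k_\ell(\re\zeta).
\end{equation}

Let $R_{\beta,e}$ be the rotation of imaginary angle $i\beta$, $\beta\geq0$, about the axis $e\in\mathbb S^2$. It preserves $z\cdot z$, and $|\im R_{\beta,e}x|\leq|x|\sinh\beta$ for real $x$. Every $\omega\in\C^3$ with $\omega\cdot\omega=1$ and $|\im\omega|=\sinh\beta$ equals $R_{\beta,e}\xi$ for some $e,\xi\in\mathbb S^2$.

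We regard a spherical harmonic $Y$ of degree $\ell$ as a homogeneous polynomial. The map $Y\mapsto Y\circ R_{\beta,e}$ is selfadjoint, with eigenvalues $e^{j\beta}$ for $|j|\leq\ell$. Since $\sup_{\mathbb S^2}|Y|\leq\sqrt{2\ell+1}\,\|Y\|$, for $\omega$ as above we get
\begin{equation}\label{sph1}
|Y(\omega)|\leq\sqrt{2\ell+1}\,e^{\ell\beta}\|Y\|.
\end{equation}
By Schur's lemma, the mean of $\|Y\circ R_{\beta,e}\|^2$ over $e$ is $(2\ell+1)^{-1}\sum_{|j|\leq\ell}e^{2j\beta}\|Y\|^2$. Hence
\begin{equation}\label{sph2}
\max_{e\in\mathbb S^2}\|Y\circ R_{\beta,e}\|\geq(2\ell+1)^{-1/2}e^{\ell\beta}\|Y\|.
\end{equation}

\subsection{Strings}
Krein's theorem says that a string is determined by its Weyl function; see \cite{KK} and \cite[Chapters 5 and 6]{DM}. We use the following special case.

\begin{Thm}\label{krein}
Let $m_1,m_2$ be positive integrable functions on $(0,\infty)$. For $p>0$, let $\eta_j$ be a nonzero bounded solution of $\eta''=p^2m_j\eta$ on $[0,\infty)$. If $\eta_1'(0)/\eta_1(0)=\eta_2'(0)/\eta_2(0)$ for all $p>0$, then $m_1=m_2$ almost everywhere.
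\end{Thm}

\end{document}
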